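\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{krengel}{Theorem (Krengel)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\title{A short proof of Krengel's theorem\\ for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krengel showed that in a weakly mixing system every finite partition can be
approximated by one with infinitely many jointly independent iterates. Begun and
del Junco proved two versions of this result for systems that are weakly mixing
relative to a factor. We give one short, self-contained proof of both. The
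partition is repainted on finitely many translates of a small set so as to
shrink its deviation from independence, and completeness of the space of
partitions does the rest. The proof uses no extension theorem for measures, no
Rokhlin lemma and no ergodicity, and it does not assume the non-relative theorem.
\end{abstract}

\section{Introduction}

Weak mixing is usually recognized by a spectral or an asymptotic property: there
are no non-constant eigenfunctions, or correlations tend to zero along some
sequence of times. Krengel \cite{K} found that it can also be recognized by exact
independence. Our purpose is to give a short proof of the two relative versions
of his theorem, which are due to Begun and del Junco \cite{BJ2}. We start with the
definitions needed to state them.

A \emph{system} $(X,\mathcal B,\mu,T)$ is an invertible measure-preserving
transformation of a standard probability space. A finite \emph{partition} is a
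measurable map $P$ from $X$ to a finite alphabet $A$, and its atoms are the sets
$P^{-1}(a)$. Its distribution is $\dist_\mu P=\mu\circ P^{-1}$. Partitions are
jointly independent if they are independent as random variables. Modulo null
sets, the partitions with a given alphabet form a complete metric space under
\[
d_\mu(P,Q)=\mu\{x: P(x)\ne Q(x)\}.
\]

\begin{krengel}
A system is weakly mixing if and only if every finite partition can be
approximated arbitrarily well by partitions $Q$ of the same distribution for
which there are times $0=m_0<m_1<\cdots$ making the partitions $T^{-m_i}Q$
jointly independent.
\end{krengel}

Del Junco, Reinhold and Weiss \cite{JRW} gave a simpler proof, based on an
extension theorem for stationary measures, and showed that the times can be taken
from any given mixing sequence. Begun and del Junco carried that method over to
amenable groups in \cite{BJ1} and to the relative setting in \cite{BJ2}.

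In the relative setting we are given a factor map $\pi$ from
$(X,\mathcal B,\mu,T)$ to a system $(\Omega,\mathcal F,\PP,\theta)$. Write
$\mu=\int\mu_\om\,d\PP(\om)$, where $\mu_\om$ lives on the fiber $\pi^{-1}\{\om\}$
and $T\mu_\om=\mu_{\theta\om}$. A random dynamical system, viewed as a skew
product, is an example. A sequence of integers $\{n_i\}$ is \emph{relatively
mixing} if for all $Y,Z\in\mathcal B$
\begin{equation}\label{mix}
\mu_\om(Y\cap T^{-n_i}Z)-\mu_\om(Y)\,\mu_\om(T^{-n_i}Z)\longrightarrow 0
\quad\text{in $\PP$-measure.}
\end{equation}
Such a sequence exists exactly when $T$ is weakly mixing relative to the factor
(see \cite{F} and \cite[Section 0]{BJ2}). We will work only with \eqref{mix}.

\begin{theorem}
Let $(X,\mathcal B,\mu,T)$ be a system with a factor
$(\Omega,\mathcal F,\PP,\theta)$ and a relatively mixing sequence $\{n_i\}$. Let
$P$ be a finite partition and $\alpha>0$, and suppose that for a.e.\ $\om$ every
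atom of $P$ has $\mu_\om$-measure at least $\alpha$. Then for every $\ep>0$ there
are a partition $Q$, a set $E\subset\Omega$ with $\PP(E)<\ep$, and a subsequence
$m_1,m_2,\dots$ of $\{n_i\}$ such that, with $m_0=0$,
\begin{enumerate}
\item[\rm(i)] $\dist_{\mu_\om}Q=\dist_{\mu_\om}P$ for a.e.\ $\om$;
\item[\rm(ii)] $d_{\mu_\om}(P,Q)<\ep$ for a.e.\ $\om$;
\item[\rm(iii)] the partitions $T^{m_i}Q$, $i\ge0$, are jointly independent with
respect to $\mu_\om$ for every $\om\notin E$.
\end{enumerate}
\end{theorem}

An example in \cite[Section 0]{BJ2} shows that $E$ cannot always be taken null.
It can be if $Q$ only has to be close to $P$ on average.

\begin{theorem}
Under the hypotheses of Theorem 1, for every $\ep>0$ there are a partition $Q$
satisfying {\rm(i)} and $d_\mu(P,Q)<\ep$, and a subsequence $m_1,m_2,\dots$ of
$\{n_i\}$ such that, with $m_0=0$, the partitions $T^{m_i}Q$, $i\ge0$, are
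jointly independent with respect to $\mu_\om$ for a.e.\ $\om$.
\end{theorem}

\begin{remark}
These statements are slightly stronger than those of \cite{BJ2}. There $T$ is
assumed ergodic. The non-ergodic case is only sketched, and for Theorem 2 the
sketch gives up (i). Whether the time $0$ can be included is left open there when
$\theta$ is periodic. For a one-point factor we recover the hard direction of
Krengel's theorem.
\end{remark}

The whole difficulty is to turn approximate independence of finitely many iterates
into exact independence. In \cite{BJ2} this is done by proving an extension
theorem for nearly independent marginals and painting the resulting measures on
tall Rokhlin towers. Periodic factors are handled by quoting the non-relative
theorem, and Theorem 2 needs a further repair construction.

We correct pairs of times first, then triples, and so on. Let $S$ be a smallest
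set of times at which independence fails. Overwrite the letters at the times $S$,
on a small set of starting points, by a random word biased against the error.
Every proper subword of this word has the product distribution. As a result, the
error on any set of at most $|S|$ times is merely multiplied by a scalar in
$[0,1]$, however that set overlaps the translates of $S$. Nothing is spoiled, so
there is no need to fit the corrections together into one measure on long words.
The gain is proportional to the amount of paint used, so the repainted set may be
as small as we like, and a completeness argument takes the error to zero.

Several ingredients are borrowed. The induction that adds one time $m_j$ at each
stage, and the device of blending in a little of a correcting distribution, are as
in \cite{BJ2}. Removing correlations one set of coordinates at a time by such
blending is the method of Alon, Goldreich and Mansour \cite{AGM} for almost
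$k$-wise independent bits; see \cite{RX} for general product spaces. The
completeness argument is Ekeland's variational principle \cite{E}, used in the way
that is standard for error bounds \cite{AC}. We include its short proof. What is
new here, to our knowledge, is the local repainting step (Lemma~\ref{step}) and its
use in place of extension theorems and towers.

Section 1 sets up notation and excludes degenerate cases. Section 2 proves the
correction result, Proposition~\ref{correct}. Both theorems are deduced from it in
Section 3.

\section{Notation and Preliminaries}

From now on the hypotheses of Theorem 1 are in force. We assume $|A|\ge2$, since
otherwise there is nothing to prove. We identify $X$ with a Borel subset of
$[0,1]$, take all sets and maps to be Borel, and ignore null sets of $\om$. We
write $d$ for $d_\mu$ and $\|\cdot\|$ for the $\ell^1$ norm.

Put $p_\om=\dist_{\mu_\om}P$, and let $\M$ be the set of partitions $Q:X\to A$ with
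$\dist_{\mu_\om}Q=p_\om$ for a.e.\ $\om$. For finite $U\subset\Z$, the
\emph{$U$-name} of $x$ is $Q^U(x)=(Q(T^ux))_{u\in U}\in A^U$. For $G\in\mathcal F$
define
\[
p^U_\om=\prod_{u\in U}p_{\theta^u\om},\qquad
e^U_\om(Q)=\dist_{\mu_\om}Q^U-p^U_\om,\qquad
\Delta^U_G(Q)=\int_G\|e^U_\om(Q)\|\,d\PP(\om).
\]
Here $p_\om^U$ is a product measure on $A^U$, and we call $e^U_\om(Q)$ the
\emph{error}. For $Q\in\M$ the error vanishes exactly when the partitions
$T^{-u}Q$, $u\in U$, are jointly independent with respect to $\mu_\om$. We say that
$Q$ is \emph{independent over $U$ on $G$} if $\Delta_G^U(Q)=0$. We have
\begin{gather}
p^{U+j}_\om=p^U_{\theta^j\om}\quad\text{and}\quad
e^{U+j}_\om(Q)=e^U_{\theta^j\om}(Q),\label{shift}\\
\Delta^{U'}_G(Q)\le\Delta^U_G(Q)\quad\text{for }U'\subset U,\label{mono}\\
|\Delta^U_G(Q)-\Delta^U_G(Q')|\le 2|U|\,d(Q,Q').\label{lip}
\end{gather}
In \eqref{shift} we identify $A^{U+j}$ with $A^U$. Inequality \eqref{mono} holds
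because the error on $U'$ is a marginal of the error on $U$, and \eqref{lip}
because the two $U$-names differ on a set of measure at most $|U|\,d(Q,Q')$. By
\eqref{lip}, the set $\M=\{Q:\Delta_\Omega^{\{0\}}(Q)=0\}$ is closed.

\begin{lemma}\label{nondeg}
We have $|n_i|\to\infty$, the periodic points of $T$ form a null set, and a.e.\
$\mu_\om$ is non-atomic.
\end{lemma}

\begin{proof}
There is no set $Y$ of positive measure such that, for infinitely many $i$, the
function $P\circ T^{n_i}$ is constant on the intersection of $Y$ with each fiber.
Indeed, let $Z$ be an atom of $P$. For those $i$ we would have
$\mu_\om(Y\cap T^{-n_i}Z)\in\{0,\mu_\om(Y)\}$, while
$\alpha\le\mu_\om(T^{-n_i}Z)\le1-\alpha$. The expression in \eqref{mix} would then
have absolute value at least $\alpha\mu_\om(Y)$.

The failure of any of the three assertions would produce such a $Y$. If $n_i=s$
infinitely often, take an atom of $T^{-s}P$. If $\{x:T^qx=x\}$ has positive measure
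for some $q\ge1$, choose $s$ with $n_i\equiv s\pmod q$ infinitely often, and
intersect this set with a suitable atom of $T^{-s}P$. If $\mu_\om$ has point masses
with positive probability, take the leftmost of the heaviest ones in each such
fiber.
\end{proof}

Non-atomicity lets us \emph{cut} a set in all fibers at once. If $W\in\mathcal B$
and $f$ is measurable with $0\le f(\om)\le\mu_\om(W)$, then
$\{x\in W:\mu_{\pi x}(W\cap[0,x])\le f(\pi x)\}$ has $\mu_\om$-measure $f(\om)$.
Repeating this, we can cut from $W$ finitely many disjoint sets of prescribed fiber
measures, provided these add up to at most $\mu_\om(W)$.

\section{Building a partition that is independent over a finite set}

Mixing plays no part in this section. We use only that $T$ is aperiodic and the
fiber measures are non-atomic.

\begin{proposition}\label{correct}
For every $k\ge1$ there is a constant $C=C(k,\alpha)$ with the following property.
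Let $K\subset\Z$ have $k$ elements, let $G\in\mathcal F$ and let $Q\in\M$. Then
some $Q^*\in\M$ is independent over $K$ on $G$ and satisfies
\[
d(Q,Q^*)\le C\,\Delta_G^K(Q).
\]
\end{proposition}

\begin{remark}
The point is that $C$ does not depend on how far apart the elements of $K$ are.
\end{remark}

The proof needs two lemmas. The first supplies room in which to repaint. It asks
for no lower bound on the amount of room, which is why it is easy.

\begin{lemma}\label{room}
Let $R$ be a finite partition, $N\ge1$, and $H\in\mathcal F$ with $\PP(H)>0$. There
are $t>0$, a set $H'\subset H$ with $\PP(H')>0$, and a set $V\subset X$ such that
$V,TV,\dots,T^NV$ are disjoint and
\[
\mu_\om(V\cap\rho)\ge t\,\mu_\om(\rho)\qquad
\text{for all $\om\in H'$ and all atoms $\rho$ of $R$.}
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be a countable $T$-invariant algebra of Borel sets that separates
points. Fix $\om\in H$. From each atom $\rho$ with $\mu_\om(\rho)>0$ remove the
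periodic points and all $W\in\mathcal V$ with $\mu_\om(W\cap\rho)=0$. What remains
has positive $\mu_\om$-measure, so it is uncountable. We can therefore pick a
remaining point $x_\rho$ in each such atom, with the points lying on distinct
orbits.

Choose $W\in\mathcal V$ containing all the $x_\rho$ and none of the points
$T^{-j}x_\rho$, $1\le j\le N$. The set $V=W\setminus(TW\cup\dots\cup T^NW)$ belongs
to $\mathcal V$, and $V,TV,\dots,T^NV$ are disjoint. As $V$ contains $x_\rho$, we
have $\mu_\om(V\cap\rho)>0$ whenever $\mu_\om(\rho)>0$. So the required inequalities
hold at $\om$ for some rational $t>0$. There are only countably many pairs $(V,t)$,
so one of them serves for a set of $\om\in H$ of positive measure.
\end{proof}

Now fix $K$ and $G$. For $1\le r\le k$ let $\M_r$ consist of those $Q\in\M$ that are
independent on $G$ over every subset of $K$ with at most $r$ elements, and put
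\[
\Phi_r(Q)=k\alpha^{-k}\sum_{U\subset K,\ |U|=r}\Delta^U_G(Q).
\]
Thus $\M_1=\M$ and $\M_r=\{Q\in\M_{r-1}:\Phi_r(Q)=0\}$. By \eqref{lip}, each $\Phi_r$
is continuous and each $\M_r$ is complete.

\begin{lemma}\label{step}
Let $2\le r\le k$, and let $Q\in\M_{r-1}$ have $\Phi_r(Q)>0$. Then there is
$Q'\in\M_{r-1}$ with $\Phi_r(Q')<\Phi_r(Q)$ and
$d(Q,Q')\le\Phi_r(Q)-\Phi_r(Q')$.
\end{lemma}

\begin{proof}
Write $e_\om^U$ for $e_\om^U(Q)$. Choose $S\subset K$ with $|S|=r$, a number
$\gamma>0$, and $H\subset G$ of positive measure such that $\|e^S_\om\|\ge\gamma$ on
$H$. For $\om\in H$ put
\[
\xi_\om=p^S_\om-\alpha^k\,\frac{e^S_\om}{\|e^S_\om\|}.
\]
This is a probability measure on $A^S$, since the entries of $p^S_\om$ are at least
$\alpha^k$ and those of $e^S_\om$ sum to zero. Because $Q\in\M_{r-1}$, the marginals
of $e^S_\om$ on proper subsets of $S$ vanish. Hence
\begin{equation}\label{proper}
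\text{$\xi_\om$ and $p^S_\om$ have the same marginal on every proper subset of $S$.}
\end{equation}

\medskip\noindent\emph{The repainting.}
Take $n$ with $K\subset[-n,n]$, and apply Lemma~\ref{room} with $R=Q^{[-3n,3n]}$ and
$N=4n$. Replace $H$ by $H'$, and decrease $t$ so that $tk^2(1+1/\gamma)\le1$. By
cutting each $V\cap\rho$ we obtain disjoint sets $B_w\subset V\cap\pi^{-1}H$, indexed
by the words $w\in A^S$, such that
\begin{equation}\label{cut}
\mu_\om(B_w\cap\rho)=t\,\xi_\om(w)\,\mu_\om(\rho)\qquad
\text{for all $\om\in H$ and all atoms $\rho$ of $R$.}
\end{equation}
Their union $B$ has measure $t\,\PP(H)$, and the sets $T^jB$, $|j|\le2n$, are
disjoint. Define
\[
Q'(T^sx)=w_s\qquad\text{for $x\in B_w$ and $s\in S$,}
\]
and let $Q'=Q$ elsewhere. Then $d(Q,Q')\le kt\,\PP(H)$.

\medskip\noindent\emph{Its effect on the errors.}
Fix $U\subset K$ with $1\le|U|\le r$, and fix $\om$, taking $\om\in G$ if $|U|\ge2$.
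Then $e^{U'}_\om=0$ for every proper subset $U'$ of $U$. The letter at $T^ux$ is
overwritten exactly when $T^{u-s}x\in B$ for some $s\in S$. So in the fiber over
$\om$, the $U$-name can change only on the disjoint sets
\[
T^{-j}B,\qquad j\in J:=\{j\in U-S:\ \theta^j\om\in H\}.
\]

Fix $j\in J$. Since $U-j\subset[-3n,3n]$, the old name $Q^U(x)$ is determined by
$R(T^jx)$. Thus \eqref{cut}, applied at $\theta^j\om$, shows that
$\mu_\om(T^{-j}B)=t$ and that, when $\mu_\om$ is conditioned on $T^{-j}B$,
\begin{itemize}
\item the old name still has distribution $p^U_\om+e^U_\om$;
\item the word $w$ with $T^jx\in B_w$ has distribution $\xi_{\theta^j\om}$ and is
independent of the old name.
\end{itemize}
The new name has the letter $w_{u-j}$ at each $u\in U\cap(S+j)$ and the old letter at
every other $u\in U$. There are two cases.

Suppose $U\ne S+j$. Since $|U|\le|S|$, not all letters of $w$ are used. By
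\eqref{proper} and \eqref{shift}, those used have distribution $p_\om^{U\cap(S+j)}$.
Since $j\in U-S$, not all old letters are kept, so those kept have distribution
$p_\om^{U\setminus(S+j)}$. The two groups are independent, and so the new name has
conditional distribution $p^U_\om$. In this case put $c_j=0$.

Suppose $U=S+j$. The new name is $w$. By \eqref{shift} its conditional distribution is
$p^U_\om-c_je^U_\om$, where $c_j=\alpha^k/\|e^U_\om\|\le1/\gamma$.

In both cases, on a set of $\mu_\om$-measure $t$ the distribution $p^U_\om+e^U_\om$ has
been replaced by $p^U_\om-c_je^U_\om$. Summing over $j$ gives
\begin{equation}\label{scalar}
e^U_\om(Q')=\Bigl(1-t\sum_{j\in J}(1+c_j)\Bigr)\,e^U_\om .
\end{equation}
As $|J|\le k^2$, the factor in parentheses lies in $[0,1]$.

For $|U|=1$, identity \eqref{scalar} holds for a.e.\ $\om\in\Omega$ and shows that
$Q'\in\M$. For $|U|<r$ it then shows that $Q'\in\M_{r-1}$, and for $|U|=r$ that no term
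of $\Phi_r$ increases. Finally, if $U=S$ and $\om\in H$, then $0\in J$ and the norm of
the error drops by at least $tc_0\|e^S_\om\|=t\alpha^k$. Therefore
$\Phi_r(Q)-\Phi_r(Q')\ge kt\,\PP(H)$, which is positive and at least $d(Q,Q')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{correct}]
Starting from $Q_1=Q$, we find $Q_r\in\M_r$ for $r=2,\dots,k$ with
\begin{equation}\label{level}
d(Q_{r-1},Q_r)\le\Phi_r(Q_{r-1}).
\end{equation}
This is Ekeland's argument. For $R,R'\in\M_{r-1}$ write $R'\preceq R$ if
$d(R,R')\le\Phi_r(R)-\Phi_r(R')$. The relation is reflexive, transitive and closed. Let
$R_0=Q_{r-1}$, and choose $R_{l+1}\preceq R_l$ with
\[
\Phi_r(R_{l+1})\le\inf\{\Phi_r(R):R\preceq R_l\}+2^{-l}.
\]
Since $\sum_l d(R_l,R_{l+1})\le\Phi_r(R_0)$, the sequence has a limit $Q_r\in\M_{r-1}$,
and $Q_r\preceq R_l$ for all $l$. Taking $l=0$ gives \eqref{level}. If $R\preceq Q_r$,
then for every $l$ we have $R\preceq R_l$, and so
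\[
\Phi_r(R)\ge\Phi_r(R_{l+1})-2^{-l}\ge\Phi_r(Q_r)-2^{-l}.
\]
Thus no $R\preceq Q_r$ has a smaller value of $\Phi_r$. By Lemma~\ref{step},
$\Phi_r(Q_r)=0$, that is, $Q_r\in\M_r$.

Put $b=k2^k\alpha^{-k}$. By \eqref{level} and \eqref{mono},
$d(Q_{r-1},Q_r)\le b\,\Delta^K_G(Q_{r-1})$, and then \eqref{lip} gives
$\Delta^K_G(Q_r)\le(1+2kb)\,\Delta^K_G(Q_{r-1})$. Summing the distances, we see that
$Q^*=Q_k$ works with $C=(1+2kb)^k$.
\end{proof}

\section{Passing to infinitely many iterates}

Replacing $n_i$ by $-n_i$ in \eqref{mix} amounts to interchanging $Y$ and $Z$ and
evaluating at $\theta^{-n_i}\om$. So $\{-n_i\}$ is also relatively mixing, and it is
enough to prove the theorems with $T^{-m_i}Q$ in place of $T^{m_i}Q$. The two proofs
differ only in one step.

\begin{proof}[Proof of Theorems 1 and 2]
Assume $\ep<1$ and put $\ep_j=\ep/3^j$. We construct times $m_j$, partitions $Q_j\in\M$
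and decreasing sets $G_j\in\mathcal F$ such that $Q_j$ is independent over
$K_j=\{m_0,\dots,m_j\}$ on $G_j$. Begin with $m_0=0$, $Q_0=P$ and $G_0=\Omega$.

Suppose stage $j-1$ is complete. For $n\notin K_{j-1}$, independence over $K_{j-1}$ gives
\begin{equation}\label{next}
\Delta^{K_{j-1}\cup\{n\}}_{G_{j-1}}(Q_{j-1})
=\sum_{Y,Z}\int_{G_{j-1}}
\bigl|\mu_\om(Y\cap T^{-n}Z)-\mu_\om(Y)\mu_\om(T^{-n}Z)\bigr|\,d\PP(\om),
\end{equation}
where $Y$ runs over the atoms of $Q_{j-1}^{K_{j-1}}$ and $Z$ over those of $Q_{j-1}$. By
\eqref{mix} and bounded convergence this tends to $0$ along $\{n_i\}$. The constant
$C(j+1,\alpha)$ does not depend on $n$. So we can take $m_j\notin K_{j-1}$ far out in
$\{n_i\}$ and obtain from Proposition~\ref{correct} a partition $Q'\in\M$, independent
over $K_j$ on $G_{j-1}$, with
\[
d(Q_{j-1},Q')\le\frac{\ep_j^2}{j+1}.
\]

For Theorem 2, put $Q_j=Q'$ and $G_j=\Omega$.

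For Theorem 1, let $F=\{\om:d_{\mu_\om}(Q_{j-1},Q')>\ep_j\}$. By Markov's inequality,
$\PP(F)\le\ep_j/(j+1)$. Put $Q_j=Q_{j-1}$ on $\pi^{-1}F$ and $Q_j=Q'$ elsewhere, and let
\[
G_j=G_{j-1}\setminus\bigcup_{u\in K_j}\theta^{-u}F.
\]
Then $Q_j\in\M$. Over $G_j$ it has the same $K_j$-names as $Q'$, so it is independent over
$K_j$ on $G_j$. Moreover $\PP(G_{j-1}\setminus G_j)\le\ep_j$, and
$d_{\mu_\om}(Q_{j-1},Q_j)\le\ep_j$ for a.e.\ $\om$.

In either construction $d(Q_{j-1},Q_j)\le\ep_j$, so the $Q_j$ converge, in $d$ and almost
everywhere, to some $Q\in\M$ with $d(P,Q)\le\ep/2$. Let $G=\bigcap_jG_j$. For $l\ge j$ we
have $\Delta^{K_j}_G(Q_l)=0$, and hence $\Delta^{K_j}_G(Q)=0$ by \eqref{lip}. Thus the
partitions $T^{-m_i}Q$, $i\ge0$, are jointly independent with respect to $\mu_\om$ for
a.e.\ $\om\in G$. In the construction for Theorem 2, $G=\Omega$ and we are done. In the
one for Theorem 1, $d_{\mu_\om}(P,Q)\le\sum_j\ep_j=\ep/2$ for a.e.\ $\om$ and
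$\PP(\Omega\setminus G)\le\ep/2$. We take for $E$ the union of $\Omega\setminus G$ and a
null set.
\end{proof}

\begin{remark}
In Theorem 2 one can have independence over the whole IP-set of finite sums of distinct
$m_i$. Take $K_j=K_{j-1}\cup(K_{j-1}+m_j)$, with $m_j$ so far out that the union is
disjoint. Since $G_{j-1}=\Omega$, \eqref{shift} shows that $Q_{j-1}$ is independent over
every translate of $K_{j-1}$. So \eqref{next} holds for $K_{j-1}\cup(K_{j-1}+n)$, with both
$Y$ and $Z$ running over the atoms of $Q_{j-1}^{K_{j-1}}$, and the rest of the proof is
unchanged.

A remark in \cite{BJ2} claims the IP-version for Theorem 1, but there it can fail. In the
example of \cite[Section 0]{BJ2}, $\theta$ is a Bernoulli shift, and if $\ep$ is small then
for every $Q$ satisfying (i) and (ii) the set $D=\{\om:e_\om^{\{0,m_1\}}(Q)\ne0\}$ has
positive measure. As $\theta$ is mixing, a.e.\ $\om$ has $\theta^{m_i}\om\in D$ for some
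$i\ge2$. By \eqref{shift}, independence over $\{m_i,m_i+m_1\}$ then fails at $\om$.
\end{remark}

\end{document}
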